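\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\mult}{\mathbb{H}^\infty_d}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nbre}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
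\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\title{Kato--Rosenblum and Weyl--von Neumann theorems for row isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify row isometries with $2\le d<\infty$ components, that is, separable representations of the Cuntz--Toeplitz algebra, up to unitary equivalence modulo an arbitrary symmetrically normed ideal $\fJ$, for instance the trace class or any Schatten class. The complete invariants are the defect and a canonical direct summand, which we call the $\fJ$--transient part. When these agree, the perturbation can be made arbitrarily small. Wave operators exist and are complete on the transient parts, and a Cuntz row isometry with no transient part is a small perturbation of a direct sum of finitely--correlated ones.

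It follows that the transient part of a non-commutative Clark row isometry does not depend on the Clark parameter, and that all singular row isometries are trace--class perturbations of one another. The absolutely continuous part, on the other hand, is not a trace--class invariant. All representations of the Cuntz algebra are equivalent modulo $\fJ$ if and only if $\fJ$ is not contained in the Macaev ideal.
\end{abstract}

\section{Introduction}

When the Hardy space of the disk is replaced by the full Fock space, $\hardy$, of square--summable power series in $d$ non-commuting (NC) variables, the shift becomes the $d$--tuple $L=(L_1,\dots,L_d)$ of left multiplications by the variables. This is a \emph{row isometry}: its components are isometries with mutually orthogonal ranges. Row isometries are the representations of the Cuntz--Toeplitz algebra, and those whose ranges fill the whole space are the representations of the Cuntz algebra, $\mathcal O_d$ \cite{Cuntz}. They take the places of isometries and unitaries in NC Hardy space theory. For $d\ge2$ the spectral theorem is lost, but a good deal of Clark's theory \cite{Clark} remains. Each contractive multiplier, $b$, of the Fock space has a family of NC Clark measures, indexed by the unit circle, and the row isometries of these measures are rank--one perturbations of each other \cite{JM-AC,JM-CE}. Jury, Martin and Shamovich \cite{JMS} showed that the NC rational inner functions correspond in this way to the finitely--correlated Cuntz states of Bratteli and J\o rgensen \cite{BJ}. They proposed these states as the NC version of finitely supported measures on the circle, and studied how their representations change under Clark perturbations.

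In one variable, Clark's family is the model case of a complete perturbation theory. By the theorem of Kato and Rosenblum \cite{Kato,Ros}, the absolutely continuous part of a self-adjoint or unitary operator is unchanged by trace--class perturbations, and the wave operators implement the equivalence. Everything else can be moved. A singular self-adjoint operator is diagonal modulo the trace class, and Carey and Pincus \cite{CP} classified self-adjoint operators modulo that ideal. Modulo any other normed ideal, every self-adjoint operator is diagonal, by Kuroda's form of the Weyl--von Neumann theorem \cite{Kuroda}.

For row isometries much less has been available. There is a Lebesgue decomposition, due to Davidson, Li and Pitts and to Kennedy \cite{DLP,Ken}, which Jury and Martin studied for NC measures in \cite{JM-Fatou,JM-LD}. There are also scattering theories for dilations and for quantum Markov chains \cite{BV,KM}. At the opposite extreme, Voiculescu's theorem \cite{V76} says that any two separable representations of $\mathcal O_d$ are unitarily equivalent modulo the compacts. Voiculescu extended this theorem to a normed ideal, $\fJ$, whenever there is a finite--rank approximate unit which is quasicentral in the norm of $\fJ$ \cite{V79}. He proved that one always exists if $\fJ$ is not contained in the Macaev ideal \cite{V90}, and he constructed wave operators for commuting self-adjoint tuples \cite{V79,V81}. These results do not apply to $\mathcal O_d$ and the Schatten classes, $\fS_p$. Indeed, if $V$ is a Cuntz row isometry and $A\in\fS_p$, then
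$$ \Big\| \sum_k [A,V_k]V_k^* \Big\|_p = \Big\| A-\sum_k V_kAV_k^* \Big\|_p \ge (d^{1/p}-1)\|A\|_p , $$
so that quasicentral approximate units never exist. We know of no earlier classification of these representations modulo any $\fS_p$, $p<\infty$.

In this paper we obtain such a classification, for every normed ideal at once. Call a vector, $y$, in the Cuntz part of $V$ \emph{$\fJ$--transient} if
$$ \sum_{\om} \ip{V^{\om*}y}{E\,V^{\om*}y} \le \mathrm{const}\cdot \|E\|_{\fJ} $$
for all positive $E$ of finite rank, the sum being over all words in $d$ letters. These vectors span a reducing subspace. We prove that two row isometries are unitarily equivalent modulo $\fJ$ if and only if they have the same defect and their restrictions to these subspaces are unitarily equivalent. For $d=1$ and $\fJ=\fS_1$ the transient subspace is the absolutely continuous subspace. For $d\ge2$ it can be strictly smaller, and it can be non-zero for every Schatten class.

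\subsection{Reader's Guide}

Section \ref{sect:back} fixes notation and quotes the results that we use. Section \ref{sect:trans} introduces the transient part and states the classification, Theorem \ref{main}. Its two halves are proved in the next two sections. Theorem \ref{KR} is the Kato--Rosenblum half: wave operators exist and are complete on the transient parts, for every ideal. Theorem \ref{WvN} is the Weyl--von Neumann half: a Cuntz row isometry with no transient part is an arbitrarily small perturbation of a direct sum of finitely--correlated row isometries. Thus the NC rational Clark representations of \cite{JMS} play exactly the role of eigenvalues. In Section \ref{sect:Clark}, Theorem \ref{Clarkthm} computes the invariants of every NC Clark row isometry from the defect operator of its symbol, and Corollary \ref{singular} and Example \ref{acnottrans} compare the transient part with the Lebesgue decomposition. Section \ref{sect:ideals} shows that different Schatten classes give different classifications, and that the Macaev ideal is the exact limit of Voiculescu's theorem for $\mathcal O_d$.

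Both halves rest on the potentials $S=\sum_\om V^\om EV^{\om*}$, suitably truncated, and on bounded functions of them. Such potentials, and the passage from $S$ to $S(I+S)^{-1}$, appear in the recurrence theory of Fagnola and Rebolledo \cite{FR}, from which we take the word `transient'. Bounded potentials also describe absolute continuity, as shown by Muhly and Solel \cite{MS}. The absorption argument and the use of duality in Section \ref{sect:WvN} follow the pattern of \cite{V76,V79,V90}, with a one--sided substitute for quasicentrality.

\section{Background}\label{sect:back}

\subsection{Row isometries}

Throughout, $2\le d<\infty$, Hilbert spaces are separable, and inner products are linear in the second variable. We write $\F^d$ for the set of words in the letters $1,\dots,d$. For $\om=i_1\cdots i_n$ we put $|\om|=n$, $V^\om=V_{i_1}\cdots V_{i_n}$ and $V^{\om*}=(V^\om)^*$. A row isometry, $V$, on $\cH$ is regarded as an isometry $V:\cH^d\to\cH$, and it is \emph{Cuntz} if this isometry is onto. The map
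$$ \phi(X)=\phi_V(X):=\sum_{k=1}^d V_kXV_k^* $$
is a $*$--endomorphism of $\mathscr L(\cH)$. Hence $f(\phi(S))=\phi(f(S))$ if $S=S^*$, $f$ is continuous and $f(0)=0$.

By Popescu's Wold decomposition \cite{Pop-dil}, $V$ is the direct sum of $\dim\Ker V^*$ copies of $L$ and a Cuntz row isometry. We call $\dim\Ker V^*$ the \emph{defect} of $V$. The Cuntz summand acts on $\cH_C:=\bigcap_n\Ran\phi^n(I)$. For $y\in\cH_C$ we abbreviate $y_\om:=V^{\om*}y$, so that for every $n$,
\begin{equation}\label{expand}
 y=\sum_{|\om|=n}V^\om y_\om,\qquad \sum_{|\om|=n}\|y_\om\|^2=\|y\|^2,\qquad \ip{y}{\phi^n(X)y}=\sum_{|\om|=n}\ip{y_\om}{Xy_\om}.
\end{equation}

Every row contraction, $F$, on $\cF$ has a minimal row isometric dilation, $V$, on a space $\cH\supseteq\cF$. It is determined up to unitary equivalence by the conditions $V_k^*|_\cF=F_k^*$ and $\cH=\bigvee V^\om\cF$, and it is Cuntz when $F$ is a row co-isometry, $\sum F_kF_k^*=I$ \cite{Pop-dil}. We say that $V$ is \emph{finitely--correlated} if it is the minimal dilation of a row co-isometry on a non-zero finite--dimensional space.

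\subsection{Clark measures}

Let $\mult$ be the multiplier algebra of $\hardy$, and let $b$ be an element of its closed unit ball which is not a unimodular constant. Let $b(R)$ be the contraction obtained by evaluating $b$ at the right free shifts. It commutes with $L$, and $b$ is \emph{inner} if $b(R)$ is an isometry. The de Branges--Rovnyak space, $\mathscr H^{\mathrm t}(b)$, is the range of $(I-b(R)b(R)^*)^{1/2}$ with the range norm. We write $\Pi_b$ for the Gelfand--Naimark--Segal (GNS) row isometry of the NC Clark measure of $b$. The following is all that we need to know about it.

\begin{thmA}[{\cite{JM-AC,JM-CE}; see \cite[Section 5]{JMS}}]\label{Clarkmodel}
Let $X:=L^*|_{\mathscr H^{\mathrm t}(b)}$. For every $\zeta\in\partial\D$, $\Pi_{\bar\zeta b}$ is unitarily equivalent to a row isometry, $X(\zeta)^*$, on $\mathscr H^{\mathrm t}(b)$ such that $X(\zeta)-X$ has rank at most one.
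\end{thmA}

A finitely--correlated row isometry is a finite direct sum of irreducible ones \cite[Theorem 6.5]{DKS}. By \cite[Section 3]{JMS}, the irreducible ones are precisely the irreducible $\Pi_b$ with $b$ NC rational and inner. These two facts serve only to interpret our results.

\subsection{Normed ideals}

Throughout, $\fJ$ is a symmetrically normed ideal of compact operators \cite{GK}. Its norm is complete, depends only on the singular values $s_i(K)$, and obeys
$$ \|AKB\|_\fJ\le\|A\|\,\|K\|_\fJ\,\|B\| \quad\mbox{and}\quad \|K\|\le\|K\|_\fJ\le\|K\|_1 . $$
In particular it is defined for operators between different spaces, such as the difference of two rows. Since $d<\infty$, $\phi(\fJ)\subseteq\fJ$. We write $V\sim_\eps V'$ if there is a unitary, $U$, so that the row with entries $UV_kU^*-V_k'$ has $\fJ$--norm less than $\eps$.

We will need two standard estimates. Fix a smooth non-decreasing function, $g$, with $g=0$ on $(-\infty,\frac12]$ and $g=1$ on $[1,\infty)$, and write $g'(x)=\int e^{isx}\psi(s)\,ds$. If $S,S'$ are self-adjoint and $S-S'$ has finite rank, then
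$$ g(S)-g(S')=\int\psi(s)\int_0^1e^{i\theta sS}(S-S')e^{i(1-\theta)sS'}\,d\theta\,ds , $$
and so, with $c_g:=\|\psi\|_{L^1}$,
\begin{equation}\label{Lip}
 \|g(S)-g(S')\|_\fJ\le c_g\|S-S'\|_\fJ .
\end{equation}
If $Y,Y'\ge\delta I$ are matrices and $\delta>0$, then $Y-Y'=\int_0^\infty e^{-sY}(Y^2-Y'^2)e^{-sY'}ds$, so that
\begin{equation}\label{sqrt}
 \|Y-Y'\|_\fJ\le(2\delta)^{-1}\|Y^2-Y'^2\|_\fJ .
\end{equation}

\section{Transient vectors}\label{sect:trans}

\begin{defn}
Let $V$ be a row isometry on $\cH$. A vector $y\in\cH_C$ is \emph{$\fJ$--transient} if there is a constant $\gamma$ so that
\begin{equation}\label{trans}
 \sum_{\om\in\F^d}\ip{y_\om}{Ey_\om}\le\gamma\,\|E\|_\fJ
\end{equation}
for every positive $E$ of finite rank. The least such constant is denoted by $\gamma(y)$, and the closure of the set of $\fJ$--transient vectors by $\cH_\fJ(V)$.
\end{defn}

By monotone convergence, (\ref{trans}) then holds for all positive $E\in\fJ$. Taking $E$ of rank one shows that
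$$ O_y:=\sum_\om y_\om\ip{y_\om}{\cdot} $$
is a bounded operator, and the left side of (\ref{trans}) is $\tr(EO_y)$. Thus $y$ is $\fS_1$--transient if and only if $O_y$ is bounded. For $1<p<\infty$, it is $\fS_p$--transient if and only if $O_y\in\fS_q$, where $\frac1p+\frac1q=1$. Every $\fJ$--transient vector is $\fS_1$--transient.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item $\cH_\fJ(V)$ is a reducing subspace for $V$.
\item Let $V'$ be a row isometry on $\cH'$. If $\Omega:\cH_\fJ(V)\to\cH'$ is bounded, $\Omega V_k=V'_k\Omega$ and $\Omega V_k^*=V_k'^*\Omega$ for all $k$, then $\Ran\Omega\subseteq\cH_\fJ(V')$. In particular, $\cH_\fJ(\bigoplus V^{(i)})=\bigoplus\cH_\fJ(V^{(i)})$.
\item If $V$ is a direct sum of finitely--correlated row isometries, then $\cH_\fJ(V)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\gamma^{1/2}$ is a supremum of seminorms, so the transient vectors form a linear space. Also $\gamma(V_k^*y)\le\gamma(y)$ and $\gamma(V_ky)\le\|y\|^2+\gamma(y)$.

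(b) If $y$ is transient, then $\Omega y=\sum_{|\om|=n}V'^\om\Omega y_\om$ for every $n$, so $\Omega y$ belongs to the Cuntz part of $V'$. Applying (\ref{trans}) to $\Omega^*E\Omega$ gives $\gamma(\Omega y)\le\|\Omega\|^2\gamma(y)$. For the last claim, take $\Omega$ to be a coordinate projection or inclusion.

(c) By (b) we may assume that $V$ is the minimal dilation of a row co-isometry on a finite--dimensional space, $\cF$, with projection $P$. Every $x\in\cF$ equals $\sum V_kV_k^*x$ with $V_k^*x\in\cF$, so $P\le\phi(P)$. If $y$ is transient, then $\sum_n\ip{y}{\phi^n(P)y}<\infty$, and this forces $Py=0$. The reducing subspace $\cH_\fJ(V)$ is therefore orthogonal to $\bigvee V^\om\cF=\cH$.
\end{proof}

We call $V_\fJ:=V|_{\cH_\fJ(V)}$ the \emph{$\fJ$--transient part} of $V$. Our main result is the following.

\begin{thm}\label{main}
Let $\fJ$ be a symmetrically normed ideal, and let $V,V'$ be row isometries with $2\le d<\infty$ components on non-zero separable Hilbert spaces. The following are equivalent:
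\begin{enumerate}[label=(\roman*)]
\item There is a unitary, $U$, so that $UV_kU^*-V_k'\in\fJ$ for $1\le k\le d$.
\item $V\sim_\eps V'$ for every $\eps>0$.
\item $V$ and $V'$ have the same defect, and $V_\fJ$ is unitarily equivalent to $V'_\fJ$.
\end{enumerate}
\end{thm}

The proof will be completed in Section \ref{ss:proofs}.

\section{Wave operators}\label{sect:KR}

\begin{thm}[NC Kato--Rosenblum]\label{KR}
Let $V,V'$ be row isometries on $\cH$ with $V'-V\in\fJ$, and set
$$ W_n:=\sum_{|\om|=n}V'^\om V^{\om*}. $$
The limit $\Omega y:=\lim_nW_ny$ exists in norm for every $y\in\cH_\fJ(V)$. The operator $\Omega$ is a unitary from $\cH_\fJ(V)$ onto $\cH_\fJ(V')$, and $\Omega V_k=V_k'\Omega$ for all $k$.
\end{thm}

In one variable this is usually proved by Pearson's estimate \cite{Pearson}. That argument uses the invariance of the trace norm under the perturbed evolution, whereas $\|\phi^n(E)\|_1=d^n\|E\|_1$. We replace it by a lemma which says that a transient vector is eventually small on the potentials of the \emph{perturbed} row isometry.

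Write $\phi=\phi_V$, $\phi'=\phi_{V'}$, $\Lambda:=V'-V$ and $E:=(\Lambda\Lambda^*)^{1/2}$. By polar decomposition, $\Lambda=E^{1/2}u|\Lambda|^{1/2}$ for a partial isometry $u$. Put $R:=u|\Lambda|^{1/2}V^*$, so that
$$ \Lambda V^*=E^{1/2}R,\qquad \|E\|_\fJ=\|\Lambda\|_\fJ \quad\mbox{and}\quad R^*R\in\fJ . $$
Fix a $\fJ$--transient vector, $y$, for $V$, and define
$$ c:=\gamma(y)\|\Lambda\|_\fJ,\qquad \tau_n:=\sum_{|\om|\ge n}\Big(\|E^{1/2}y_\om\|^2+\|Ry_\om\|^2\Big). $$
Here $y_\om=V^{\om*}y$ always refers to the unperturbed row isometry. By (\ref{trans}), $\tau_n$ is the tail of a convergent series, so $\tau_n\to0$.

\begin{lemma}\label{escape}
Let $t>0$, $N\in\N$, $S:=t\sum_{j=0}^{N-1}\phi'^j(E)$ and $A:=S(I+S)^{-1}$. Then for every $n$,
$$ a_n:=\sum_{|\om|=n}\ip{y_\om}{Ay_\om}\le tc+2\sqrt{c\,\tau_n}. $$
\end{lemma}

\begin{proof}
The function $f(s)=s/(1+s)$ is operator monotone, and $S\le\phi'(S)+tE$. Hence
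$$ A\le f(\phi'(S)+tE)=\phi'(A)+D,\qquad D:=(I+\phi'(S))^{-1}-(I+\phi'(S)+tE)^{-1}. $$
Here $D\ge0$, and $\|D\|_\fJ\le t\|E\|_\fJ$ by the resolvent identity. Therefore $\sum_\om\ip{y_\om}{Dy_\om}\le tc$. Next,
$$ G:=\phi'(A)-\phi(A)=\Lambda B_1+(\Lambda B_2)^*, $$
where $B_1=(A\otimes I_d)V'^*$ and $B_2=(A\otimes I_d)V^*$ are contractions. For any contraction $B:\cH\to\cH^d$, the Cauchy--Schwarz inequality and (\ref{trans}) give
$$ \sum_{|\om|\ge n}|\ip{y_\om}{\Lambda By_\om}|\le\Big(\sum_{|\om|\ge n}\|E^{1/2}y_\om\|^2\Big)^{1/2}\Big(\sum_\om\ip{y_\om}{B^*|\Lambda|By_\om}\Big)^{1/2}\le\sqrt{c\,\tau_n}. $$
Now $A\le\phi(A)+G+D$, so by (\ref{expand}),
$$ a_j\le a_{j+1}+\sum_{|\om|=j}\ip{y_\om}{(G+D)y_\om}. $$
Since $A\in\fJ$, (\ref{trans}) shows that $\sum a_j<\infty$, so $a_j\to0$. Summing the last inequality over $j\ge n$ proves the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{KR})]
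Each $W_n$ is a partial isometry with initial projection $\phi^n(I)$, and so it is isometric on $\cH_C$. If $x\in\cH_C$, then $W_1x=V'V^*x=x+E^{1/2}Rx$, and therefore
\begin{equation}\label{Duhamel}
 W_Nx-x=\sum_{j=0}^{N-1}\sum_{|\alpha|=j}V'^\alpha(W_1-I)V^{\alpha*}x=\sum_{|\alpha|<N}V'^\alpha E^{1/2}RV^{\alpha*}x .
\end{equation}
Let $y$ be transient, and fix $n,N\in\N$. For $|\om|=n$ put $\Delta_\om:=W_Ny_\om-y_\om$. Then $W_{n+N}y-W_ny=\sum_{|\om|=n}V'^\om\Delta_\om$. Since $\|y_\om+\Delta_\om\|=\|y_\om\|$,
\begin{equation}\label{Cauchy}
 \|W_{n+N}y-W_ny\|^2=\sum_{|\om|=n}\|\Delta_\om\|^2=-2\nbre\sum_{|\om|=n}\ip{y_\om}{\Delta_\om},
\end{equation}
and this quantity is at most $4\|y\|^2$.

Let $t>0$ and let $S,A$ be as in Lemma \ref{escape}. We split the right side of (\ref{Cauchy}) using $I=A+(I+S)^{-1}$. Since $A^2\le A$,
$$ \sum_{|\om|=n}|\ip{y_\om}{A\Delta_\om}|\le2\|y\|\sqrt{a_n}. $$
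For the other term, let $\Gamma$ be the column operator $\Gamma h:=(E^{1/2}V'^{\alpha*}h)_{|\alpha|<N}$. Then $S=t\,\Gamma^*\Gamma$, so that $\|(I+S)^{-1}\Gamma^*\|\le t^{-1/2}$. By (\ref{Duhamel}), $\Delta_\om=\Gamma^*f_\om$, where $f_\om:=(Ry_{\om\alpha})_{|\alpha|<N}$, and $\sum_{|\om|=n}\|f_\om\|^2\le\tau_n$. Hence
$$ \sum_{|\om|=n}|\ip{y_\om}{(I+S)^{-1}\Delta_\om}|\le\|y\|\sqrt{\tau_n/t}. $$
Combining these estimates with Lemma \ref{escape},
$$ \|W_{n+N}y-W_ny\|^2\le4\|y\|\big(tc+2\sqrt{c\,\tau_n}\big)^{1/2}+2\|y\|\sqrt{\tau_n/t}. $$
The right side does not depend on $N$. Letting $n\to\infty$ and then $t\to0$ shows that $W_ny$ is a Cauchy sequence.

By density, $W_n$ converges strongly on $\cH_\fJ(V)$ to an isometry, $\Omega$. The identities $W_{n+1}V_k=V_k'W_n$ and $V_k'^*W_{n+1}=W_nV_k^*$ pass to the limit, so $\Ran\Omega\subseteq\cH_\fJ(V')$ by Lemma \ref{basic}. Exchanging $V$ and $V'$, we find that $W_n^*$ converges strongly on $\cH_\fJ(V')$ to an isometry, $\Omega'$, into $\cH_\fJ(V)$. For $y\in\cH_\fJ(V)$ we have $W_n^*W_ny=y$, whence $\Omega'\Omega y=y$. By symmetry $\Omega\Omega'=I$ as well, and $\Omega$ is unitary.
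\end{proof}

\begin{remark}
This section did not use the assumption $d\ge2$. If $V$ is a unitary operator, the $\fS_1$--transient vectors are those with bounded spectral density, and Theorem \ref{KR} is the usual trace--class theorem.
\end{remark}

\section{Approximation by finitely--correlated row isometries}\label{sect:WvN}

\begin{thm}[NC Weyl--von Neumann]\label{WvN}
Let $V$ be a Cuntz row isometry on $\cH$. Then $\cH_\fJ(V)=\{0\}$ if and only if for every $\eps>0$ there is a row isometry, $V'$, on $\cH$ which is a direct sum of finitely--correlated row isometries and satisfies $\|V'-V\|_\fJ<\eps$.
\end{thm}

Let $V$ be a row isometry on $\cH$ and let $F$ be a row co-isometry on a finite--dimensional space, $\cF$. For a linear map $J:\cF\to\cH$ we set
$$ \err_F(J):=\Big\|J-\sum_kV_kJF_k^*\Big\|_\fJ . $$

\subsection{Splitting off a direct summand}

\begin{lemma}\label{split}
If $J$ is an isometry and $\delta:=\err_F(J)<\frac12$, then there is a unitary, $u$, with $\|u-I\|_\fJ\le3\delta$ so that $uV=(uV_1,\dots,uV_d)$ has a reducing subspace which contains $\Ran J$ and on which $uV$ is unitarily equivalent to the minimal dilation of $F$.
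\end{lemma}

\begin{proof}
The operator $J':=\sum V_kJF_k^*$ is also an isometry. Let $P:=JJ^*$, $P':=J'J'^*$ and
$$ Z:=JJ'^*+(I-P)(I-P')=I+(J-J')J'^*-P(I-P'). $$
Since $P(I-P')=J(J-J')^*(I-P')$, we have $\|P(I-P')\|_\fJ\le\delta$ and $\|Z-I\|_\fJ\le2\delta<1$. So $Z$ is invertible, and $Z=u|Z|$ with $u$ unitary. From $Z^*Z=I-(I-P')P(I-P')$ we obtain $|Z|J'=J'$ and $\|I-|Z|\|_\fJ\le\delta^2$. Consequently $uJ'=ZJ'=J$ and $\|u-I\|_\fJ\le2\delta+\delta^2$.

For $V':=uV$ we now have $J=\sum V_k'JF_k^*$, and hence $V_k'^*J=JF_k^*$. It follows that $\bigvee V'^\om\Ran J$ reduces $V'$ and carries a minimal dilation of $F$.
\end{proof}

\begin{lemma}\label{room}
If $\cH\ne\{0\}$ and $\delta>0$, there is a sequence of isometries $J_m:\cF\to\cH$ with mutually orthogonal ranges so that $\err_F(J_m)<\delta$ for all $m$.
\end{lemma}

\begin{proof}
Fix $N\in\N$ and a unit vector $\xi\in\cH$. For $i\ge1$ let $\beta_i$ be the word $2\,1^{N+i}\,2$. If $|\om|<N$, then $\om\beta_i$ contains exactly one maximal run of more than $N$ consecutive $1$'s. Comparing these runs, we see that no word $\om\beta_i$ with $|\om|<N$ is a prefix of another. The vectors $V^\om V^{\beta_i}\xi$, for $|\om|<N$ and $i\ge1$, are therefore orthonormal.

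Choose isometries $\iota_m:\cF\to\cH$ whose ranges are spanned by disjoint sets of the vectors $V^{\beta_i}\xi$, and put
$$ J_m:=N^{-1/2}\sum_{|\om|<N}V^\om\iota_mF^{\om*}. $$
Since $\sum_{|\om|=n}F^\om F^{\om*}=I$ for each $n$, these are isometries with orthogonal ranges. Moreover,
$$ J_m-\sum_kV_kJ_mF_k^*=N^{-1/2}\Big(\iota_m-\sum_{|\om|=N}V^\om\iota_mF^{\om*}\Big), $$
which has trace norm at most $2N^{-1/2}\dim\cF$. Take $N$ large.
\end{proof}

\begin{prop}\label{absorb}
Let $V$ be a row isometry on $\cH\ne\{0\}$, and let $\sigma$ be a finite or countable direct sum of finitely--correlated row isometries. Then $V\sim_\eps V\oplus\sigma$ for every $\eps>0$.
\end{prop}

\begin{proof}
List the finite row co-isometries which give the summands of $\sigma$ as $F^{(1)},F^{(2)},\dots$, repeating each infinitely often. We construct row isometries $V=V^{(0)},V^{(1)},\dots$ and mutually orthogonal subspaces $\cN_1,\cN_2,\dots$. At stage $i$, apply Lemmas \ref{room} and \ref{split} to $F^{(i)}\oplus F^{(i)}$ and to the restriction of $V^{(i-1)}$ to $(\cN_1\oplus\cdots\oplus\cN_{i-1})^\perp$. This changes $V^{(i-1)}$ only on that complement, by less than $2^{-i-1}\eps$ in $\fJ$--norm. The resulting $V^{(i)}$ has two further orthogonal reducing subspaces, each carrying the minimal dilation of $F^{(i)}$. Let $\cN_i$ be one of them. The other ensures that the next complement is non-zero.

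The $V^{(i)}$ converge to a row isometry, $\widetilde V$, with $\|\widetilde V-V\|_\fJ<\eps/2$. Each $\cN_i$ reduces $\widetilde V$, and $\widetilde V$ agrees with $V^{(i)}$ there. Thus $\widetilde V$ contains infinitely many copies of $\sigma$, and is unitarily equivalent to $\widetilde V\oplus\sigma$. The latter is within $\eps/2$ of $V\oplus\sigma$.
\end{proof}

\subsection{Almost co-invariant subspaces}

The isometries of Lemma \ref{room} tend weakly to zero. We now show that, in the absence of transient vectors, one can also find isometries whose range nearly contains a given vector. For $E\ge0$ of finite rank and $0<r<1$, define
$$ S_{E,r}:=\sum_{n\ge0}r^n\phi^n(E). $$
This is a positive compact operator, and $S_{E,r}=E+r\phi(S_{E,r})$.

\begin{lemma}\label{potential}
Let $V$ be Cuntz with $\cH_\fJ(V)=\{0\}$, let $h$ be a unit vector and let $0<\eta<1$. There are $E$ and $r$ so that $\|E\|_\fJ\le\eta$ and $\|h-g(S_{E,r})h\|<\eta$.
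\end{lemma}

\begin{proof}
The set $\mathcal Y:=\{y:\|y\|\le1,\ \nbre\ip{h}{y}\ge\eta\}$ is convex and weakly compact. Let $\mathcal S$ be the convex hull of the operators $S_{E,r}$ with $\|E\|_\fJ\le\eta$. The function $(y,S)\mapsto\ip{y}{Sy}$ is affine in $S$, and it is convex and weakly continuous in $y\in\mathcal Y$. No $y\in\mathcal Y$ is transient, so $\sup_{S\in\mathcal S}\ip{y}{Sy}=\infty$ for each $y\in\mathcal Y$. By the minimax theorem \cite{Fan}, a single $S\in\mathcal S$ satisfies $\ip{y}{Sy}>1$ for all $y\in\mathcal Y$. A convex combination of the $S_{E_i,r_i}$ is dominated by $S_{E,r}$, where $E$ is the same combination of the $E_i$ and $r=\max r_i$. So we may take $S=S_{E,r}$.

Let $Q$ be the spectral projection of $S$ for $[0,1]$. If $\|Qh\|\ge\eta$, then $y=Qh/\|Qh\|$ lies in $\mathcal Y$ and $\ip{y}{Sy}\le1$, a contradiction. Hence $\|h-g(S)h\|\le\|Qh\|<\eta$.
\end{proof}

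\begin{prop}\label{capture}
Let $V$ be Cuntz with $\cH_\fJ(V)=\{0\}$, let $h$ be a unit vector and let $\eps>0$. There are a row co-isometry, $F$, on a finite--dimensional space, $\cF$, and an isometry $J:\cF\to\cH$ so that $\err_F(J)<\eps$ and $\|J^*h\|>1-\eps$.
\end{prop}

\begin{proof}
Choose $\delta\in(0,1)$, and then $\eta\in(0,1)$, so that with $\kappa:=(1-\delta^2)^{1/2}$,
\begin{equation}\label{choice}
 \kappa(1-\eta)>1-\eps\quad\mbox{and}\quad c_g\eta\,(1+\delta^{-1})<\eps/2 .
\end{equation}
Let $S=S_{E,r}$ be given by Lemma \ref{potential}.

We first construct $F$, together with a strict contraction which has small error. Since $S$ is compact, $g(S)$ has finite rank. Let $\cF_0$ be its range. Since $g$ is non-decreasing, $g(rS)=g(S)C$, where $C$ is a positive contraction, a function of $S$, with range in $\cF_0$. Now $S-r\phi(S)=E$ and $g(r\phi(S))=\phi(g(rS))$, so (\ref{Lip}) gives
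\begin{equation}\label{almost}
 \Big\|g(S)-\sum_kV_k\,g(S)\,CV_k^*\Big\|_\fJ\le c_g\eta .
\end{equation}
The operators $T_k^*:=CV_k^*|_{\cF_0}$ act on $\cF_0$ and satisfy $\sum T_kT_k^*\le I$. Put $D:=(I-\sum T_kT_k^*)^{1/2}$. On $\cF:=\cF_0\oplus\cF_0$ define
$$ F_1^*(x,x'):=(T_1^*x,Dx),\qquad F_2^*(x,x'):=(T_2^*x,x'),\qquad F_k^*(x,x'):=(T_k^*x,0)\quad(k\ge3). $$
Then $\sum_k\|F_k^*(x,x')\|^2=\|x\|^2+\|x'\|^2$, so $F$ is a row co-isometry. Define $M,M':\cF\to\cH$ by
$$ M(x,x'):=\kappa\,g(S)x\quad\mbox{and}\quad M':=\sum_kV_kMF_k^* . $$
Both have norm at most $\kappa$. By (\ref{almost}) and Lemma \ref{potential}, $\|M-M'\|_\fJ\le c_g\eta$ and $\|M^*h\|\ge\kappa(1-\eta)$.

It remains to complete $M$ to an isometry. Let
$$ Y:=(I-M^*M)^{1/2}\quad\mbox{and}\quad Y':=(I-M'^*M')^{1/2}=\Big(\sum_kF_kY^2F_k^*\Big)^{1/2}. $$
Then $Y,Y'\ge\delta I$ and $\|Y^2-Y'^2\|_\fJ\le2c_g\eta$, so $\|Y-Y'\|_\fJ\le c_g\eta/\delta$ by (\ref{sqrt}). The formula $G_k^*:=YF_k^*Y'^{-1}$ defines a second row co-isometry, $G$, on $\cF$. By Lemma \ref{room}, there are isometries $J_m:\cF\to\cH$ with orthogonal ranges and $\err_G(J_m)<\eps/2$. Put $K_m:=M+J_mY$. Then
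$$ \sum_kV_kK_mF_k^*=M'+\Big(\sum_kV_kJ_mG_k^*\Big)Y', $$
and hence
$$ \err_F(K_m)\le\|M-M'\|_\fJ+\|Y-Y'\|_\fJ+\err_G(J_m)\le c_g\eta\,(1+\delta^{-1})+\eps/2 . $$
By (\ref{choice}), this bound is less than $\eps$, and it does not depend on $m$. As $m\to\infty$, $J_m\to0$ weakly. Since $\cF$ is finite--dimensional, it follows that $K_m^*K_m\to M^*M+Y^2=I$ and $K_m^*h\to M^*h$. For large $m$, the isometry $J:=K_m(K_m^*K_m)^{-1/2}$ has the required properties.
\end{proof}

\subsection{Proof of the classification}\label{ss:proofs}

\begin{proof}[Proof (of Theorem \ref{WvN})]
If such a $V'$ exists, then $\cH_\fJ(V')=\{0\}$ by Lemma \ref{basic}, and so $\cH_\fJ(V)=\{0\}$ by Theorem \ref{KR}.

Conversely, assume that $\cH_\fJ(V)=\{0\}$, and let $(h_i)$ be a dense sequence in $\cH$. Set $V^{(0)}:=V$. Suppose that we have a Cuntz row isometry, $V^{(i-1)}$, with $V^{(i-1)}-V\in\fJ$, and orthogonal reducing subspaces $\cN_1,\dots,\cN_{i-1}$ on each of which it is finitely--correlated. Let $\cH_i$ be the orthogonal complement of their sum. If $\cH_i=\{0\}$ we stop.

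Otherwise, Theorem \ref{KR} and Lemma \ref{basic} show that $V^{(i-1)}|_{\cH_i}$ has no non-zero transient vectors. Apply Proposition \ref{capture} to this restriction, with $h$ a unit vector in $\cH_i$ whose span contains the projection of $h_i$ onto $\cH_i$. Then apply Lemma \ref{split}. We obtain a Cuntz row isometry, $V^{(i)}$, which agrees with $V^{(i-1)}$ on $\cH_i^\perp$, and a reducing subspace $\cN_i\subseteq\cH_i$ on which it is finitely--correlated, so that
$$ \|V^{(i)}-V^{(i-1)}\|_\fJ<2^{-i}\eps\quad\mbox{and}\quad\dist(h_i,\cN_1\oplus\cdots\oplus\cN_i)<2^{-i}. $$
The second condition implies that $\bigoplus\cN_i=\cH$. By the first, the $V^{(i)}$ converge to a row isometry, $V'$, with $\|V'-V\|_\fJ<\eps$. Finally, $V'=\bigoplus V^{(i)}|_{\cN_i}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Clearly (ii) implies (i). Assume (i). The defect is minus the index of the semi-Fredholm operator $V:\cH^d\to\cH$, so it is unchanged by compact perturbations. The transient parts are unitarily equivalent by Theorem \ref{KR}. This gives (iii).

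Assume (iii). Up to unitary equivalence, $V=V_0\oplus V_r$ and $V'=V_0\oplus V_r'$. Here $V_0$ is the direct sum of the common transient part and the common multiple of $L$, while $V_r$ and $V_r'$ are Cuntz and have no transient part. Any of these summands may be absent. By Theorem \ref{WvN}, there are direct sums, $\sigma$ and $\sigma'$, of finitely--correlated row isometries with $V_r\sim_\eps\sigma$ and $V_r'\sim_\eps\sigma'$. Two applications of Proposition \ref{absorb} give
$$ V\ \sim_\eps\ V_0\oplus\sigma\ \sim_\eps\ V_0\oplus\sigma\oplus\sigma'\ \sim_\eps\ V_0\oplus\sigma'\ \sim_\eps\ V' . $$
Hence $V\sim_{4\eps}V'$.
\end{proof}

\section{Clark perturbations and the Lebesgue decomposition}\label{sect:Clark}

\subsection{The invariants of a Clark row isometry}

Let $b$ be a contractive multiplier which is not a unimodular constant, and put $\Delta:=(I-b(R)^*b(R))^{1/2}$. Since $L_j^*\Delta^2L_k=\delta_{j,k}\Delta^2$, the formula
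$$ V^b_k\,\Delta f:=\Delta L_kf,\qquad f\in\hardy, $$
defines a row isometry, $V^b$, on $\overline{\Ran\Delta}$. This is the GNS row isometry of the NC measure with density $I-b(R)^*b(R)$. It acts on the zero space exactly when $b$ is inner.

\begin{thm}\label{Clarkthm}
For every $\zeta\in\partial\D$ and every $\fJ$, the row isometries $\Pi_{\bar\zeta b}$ and $V^b$ have the same defect and unitarily equivalent $\fJ$--transient parts. In particular:
\begin{enumerate}[label=(\alph*)]
\item If $b$ is not inner, then $\Pi_{\bar\zeta b}$ is unitarily equivalent to an arbitrarily small trace--class perturbation of $V^b$.
\item If $b$ is inner, then $\Pi_{\bar\zeta b}$ is unitarily equivalent to an arbitrarily small trace--class perturbation of any given finitely--correlated row isometry, for instance $\Pi_{\fz_1}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the functional model of \cite{Pop-char}. Let $U:=L\oplus V^b$ act on $\cK:=\hardy\oplus\overline{\Ran\Delta}$. The map $\Phi f:=b(R)f\oplus\Delta f$ is an isometry with $\Phi L_k=U_k\Phi$, so $\cK_0:=(\Ran\Phi)^\perp$ is invariant for the $U_k^*$. Let $\pi:\cK_0\to\hardy$ be the first coordinate. It is injective, because $0\oplus x\in\cK_0$ forces $\Delta x=0$. Also $\pi\pi^*=I-b(R)b(R)^*$. Hence $\pi$ is a unitary from $\cK_0$ onto $\mathscr H^{\mathrm t}(b)$, and it carries $U^*|_{\cK_0}$ to $X$.

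On $\Ran\Phi$ we have $U_k^*\Phi f=\Phi L_k^*f+f(0)\,U_k^*\Phi1$. So, with respect to $\cK=\cK_0\oplus\Ran\Phi$, $U$ is a finite--rank perturbation of $X^*\oplus L$. By Theorem \ref{Clarkmodel}, $L\oplus V^b$ is then unitarily equivalent to a finite--rank perturbation of $\Pi_{\bar\zeta b}\oplus L$. Since $L$ has defect one and no transient part, Theorem \ref{main} and Lemma \ref{basic} give the first assertion. Statements (a) and (b) follow from Theorem \ref{main} with $\fJ=\fS_1$.
\end{proof}

\begin{remark}
For $d=1$, the first assertion of Theorem \ref{Clarkthm} reflects a familiar consequence of Fatou's theorem: the absolutely continuous part of each Clark measure of $b$ is equivalent to $(1-|b|^2)\,dm$.
\end{remark}

\subsection{Absolute continuity}

Following \cite{Ken}, a row isometry is \emph{absolutely continuous} if $p(L)\mapsto p(V)$, for free polynomials $p$, extends to a weak$-*$ continuous representation of $\mult$. Every Cuntz row isometry is the direct sum of an absolutely continuous one and one with no absolutely continuous direct summand \cite{Ken}. We call the latter kind \emph{singular}, as in \cite{JMS}. This class consists of the direct sums of dilation--type and von Neumann type row isometries. It includes Read's row isometry, whose polynomials are weakly dense in $\mathscr L(\cH)$ \cite{Read}.

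\begin{cor}\label{singular}
The $\fJ$--transient part of any row isometry is absolutely continuous. Consequently, any two singular row isometries are unitarily equivalent modulo arbitrarily small trace--class perturbations, and each is an arbitrarily small trace--class perturbation of a direct sum of finitely--correlated row isometries.
\end{cor}

\begin{proof}
Let $y$ be transient and $x\in\cH$. Taking $E=x\ip{x}{\cdot}$ in (\ref{trans}) gives $\sum_\om|\ip{y}{V^\om x}|^2\le\gamma(y)\|x\|^2$. Thus for every free polynomial, $p$,
\begin{equation}\label{hankel}
 |\ip{y}{p(V)x}|\le\gamma(y)^{1/2}\,\|p\|_{\hardy}\,\|x\| .
\end{equation}
So $p(L)\mapsto\ip{y}{p(V)x}$ is a vector functional on the Fock space. Since $\|p(V)\|\le\|p(L)\|$ and the transient vectors are dense in $\cH_\fJ(V)$, all matrix coefficients of $V_\fJ$ extend weak$-*$ continuously to $\mult$. Hence $V_\fJ$ is absolutely continuous. A singular row isometry therefore has no transient part, and Theorems \ref{main} and \ref{WvN} apply.
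\end{proof}

The converse of the first statement is false. This is why the Kato--Rosenblum theorem cannot be phrased in terms of the Lebesgue decomposition when $d\ge2$.

\begin{eg}\label{acnottrans}
Let $\psi_n$ be the positive multiple of $1+z+\cdots+z^n$ with $\|\psi_n^2\|_{H^2}=1$. Then $\|\psi_n\|_{H^2}\to0$. A word of the form $\om\,2\,1^j$ determines $\om$ and $j$, so for any one--variable polynomial, $\psi$, and any $f\in\hardy$,
\begin{equation}\label{tag}
 \|f\,\fz_2\,\psi(\fz_1)\|_{\hardy}=\|f\|_{\hardy}\|\psi\|_{H^2}.
\end{equation}
In particular, right multiplication by $\fz_2\psi_n(\fz_1)^2$ is an isometry which commutes with $L$. Let $V$ be the inductive limit of $L$ along these isometries. It acts on the closure of an increasing union of invariant subspaces, $\cH_n$. On $\cH_n$ it is a copy of $L$, with vacuum vector
$$ \xi_n=V_2\,\psi_n(V_1)^2\,\xi_{n+1}. $$
It follows that $V$ is absolutely continuous. It is Cuntz because each $\xi_n$ lies in its range.

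Suppose that $y$ is $\fS_1$--transient. Applying (\ref{hankel}) to $x=\psi_n(V_1)\xi_{n+1}$ and the polynomial $p\,\fz_2\psi_n(\fz_1)$, and using (\ref{tag}), we obtain
$$ |\ip{y}{p(V)\xi_n}|\le\gamma(y)^{1/2}\,\|p\|_{\hardy}\,\|\psi_n\|_{H^2}^2 . $$
The projection of $y$ onto $\cH_n$ thus has norm at most $\gamma(y)^{1/2}\|\psi_n\|^2_{H^2}$, which tends to zero. Hence $y=0$. By Theorem \ref{main}, this absolutely continuous row isometry is unitarily equivalent to an arbitrarily small trace--class perturbation of every singular one.
\end{eg}

\section{Dependence on the ideal}\label{sect:ideals}

Given $\Sigma\subseteq\N$, let $m(n):=|\Sigma\cap[1,n]|$. Let $\mathcal T$ be the set of words in the letters $1,2$ whose $n$th letter is $1$ whenever $n\notin\Sigma$. On $\ell^2(\mathcal T)$ define
$$ T_k^*e_\om:=c_{|\om|+1}\,e_{\om k}\quad\mbox{if }\om k\in\mathcal T,\qquad T_k^*e_\om:=0\quad\mbox{otherwise}, $$
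where $c_n=2^{-1/2}$ for $n\in\Sigma$ and $c_n=1$ for $n\notin\Sigma$. Then $T$ is a row co-isometry. Let $V^\Sigma$ be its minimal dilation, acting on $\cH$. The smallest reducing subspace containing $e:=e_\emptyset$ is $\cH$, and $O_e$ has the eigenvalues $2^{-m(n)}$, $n\ge0$, each repeated $2^{m(n)}$ times.

\begin{eg}\label{threshold}
Fix $1<s<\infty$, and choose $\Sigma$ so that $m(n)=(s-1)\log_2n+O(1)$. We claim that
$$ \cH_{\fS_p}(V^\Sigma)=\cH\quad\mbox{for }1\le p<s,\qquad\cH_{\fS_p}(V^\Sigma)=\{0\}\quad\mbox{for }p\ge s . $$
The operator $O_e$ is bounded, and $\tr O_e^q$ is comparable to $\sum n^{-(s-1)(q-1)}$. Since $(p-1)(q-1)=1$, this is finite for $1<p<s$, which proves the first statement.

For the second, it suffices to treat $p=s$. Let $P_n$ be the projection onto the span of the $e_\om$ with $|\om|\le n$. Its rank is $O(n^s)$, and $P_n\le\phi(P_{n+1})$, so $P_0\le\phi^j(P_n)$ for $j\le n$. The operator $E:=\sum_{i=1}^N2^{-i}P_{2^i}$ therefore satisfies
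$$ \|E\|_s=O(N^{1/s})\quad\mbox{and}\quad\sum_j\ip{y}{\phi^j(E)y}\ge N\|P_0y\|^2 . $$
Letting $N\to\infty$ shows that every $\fS_s$--transient vector is orthogonal to $e$. Hence the transient part vanishes.

By Theorem \ref{main}, $V^\Sigma$ is an $\fS_p$--perturbation of a finitely--correlated row isometry exactly when $p\ge s$. In particular, no two Schatten classes define the same equivalence relation.
\end{eg}

\begin{eg}
For $0<t<1$, take $\Sigma=\N$ and change the weights to $T_1^*e_\om=\sqrt t\,e_{\om1}$ and $T_2^*e_\om=\sqrt{1-t}\,e_{\om2}$. Now $\tr O_e^q=\sum_n(t^q+(1-t)^q)^n$ is finite for every $q>1$. So the dilation equals its own $\fS_p$--transient part for every $p<\infty$. The averages $A_n:=\frac1n\sum_{j<n}\phi^j(V_1V_1^*)$ satisfy $A_ne\to te$, by the law of large numbers. Since $\|\phi(A_n)-A_n\|\le2/n$, they asymptotically commute with the $V_k$, and hence they converge strongly to $tI$. The parameter $t$ is thus a unitary invariant. By Theorem \ref{main}, these representations of $\mathcal O_d$ remain pairwise inequivalent modulo every Schatten class.
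\end{eg}

The Macaev ideal consists of the compact operators, $K$, with $\sum_is_i(K)/i<\infty$. It contains every $\fS_p$ with $p<\infty$. The `if' part of the next statement is due to Voiculescu \cite{V79,V90}; we include a proof because it is now short.

\begin{cor}\label{Macaev}
All representations of $\mathcal O_d$ on non-zero separable Hilbert spaces are unitarily equivalent modulo $\fJ$ if and only if $\fJ$ is not contained in the Macaev ideal.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{basic}, they are all equivalent if and only if no row isometry has a non-zero $\fJ$--transient vector.

If $\fJ$ is contained in the Macaev ideal, the inclusion is bounded by the closed graph theorem. For $\Sigma=\N$ we have $s_i(O_e)\le2/i$. Hence $\tr(EO_e)\le2\sum s_i(E)/i$, and $e$ is $\fJ$--transient for $V^\N$.

Conversely, let $y$ be a $\fJ$--transient unit vector for some $V$. Choose an orthonormal sequence $(x_i)$ so that the span of $x_1,\dots,x_{d^{n+1}}$ contains all $y_\om$ with $|\om|\le n$. By (\ref{expand}), $\sum_{i\le m}\ip{x_i}{O_yx_i}\ge\lfloor\log_dm\rfloor$ for every $m$, while $\sum_{i\le m}1/i\le C(1+\lfloor\log_dm\rfloor)$ with $C$ depending only on $d$. Let $s_1\ge s_2\ge\cdots\ge0$ be a finitely supported sequence, and put $E:=\sum s_i\,x_i\ip{x_i}{\cdot}$. Summation by parts gives
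$$ \sum_is_i/i\le C\big(s_1+\tr(EO_y)\big)\le C(1+\gamma(y))\|E\|_\fJ . $$
Hence $\fJ$ is contained in the Macaev ideal.
\end{proof}

\begin{remark}
Theorem \ref{main} does not classify row isometries modulo perturbations of finite rank. That relation is strictly finer than equivalence modulo $\fS_1$. For example, whether $V_1$ has an infinite--dimensional eigenspace is unchanged by finite--rank perturbations, but not by trace--class perturbations, by Proposition \ref{absorb}. We also leave open the case $d=\infty$, where $\phi$ no longer preserves compactness.
\end{remark}

\end{document}
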